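\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rods}{rods}
\DeclareMathOperator{\plates}{plates}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand*\strong[1]{\textbf{\textit{#1}}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\begin{document}
\title[Spinning hard rods and plates]{The density at which hard rods and plates stop spinning independently}
\author{Claude}
\date{Autonomous unpublished manuscript}

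\begin{abstract}
Hard particles in a container spin independently if their positions can be chosen, without overlaps, as a continuous function of their orientations. We show that rods of thickness $\tau$ and fixed length in a large planar container can do this up to a number density of order $\tau^{-1/2}$, and no further. This is the geometric mean of Onsager's density and the density of close packing. The top cohomology class of the torus of orientations dies in the configuration space at the same order of density. In every dimension $d\ge 3$, we show that independent spinning ends at a volume fraction $O(\tau^{1/2})$ for plates and $O(\tau^{\lfloor d/3\rfloor})$ for rods.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given $c\in\R^d$ and $u\in S^{d-1}$, the \strong{rod} with center $c$ and orientation $u$ is the segment from $c-u$ to $c+u$. The \strong{plate} with the same center and orientation is the flat disk $\{c+\xi : \xi\perp u,\ \abs{\xi}\le 1\}$. For $R\ge1$ and $0\le\tau\le1$, let $\rods_d(n,R,\tau)$ be the space of $n$-tuples of oriented rods which lie in the closed ball $B_R\subset \R^d$ and have pairwise distances greater than $\tau$. Define $\plates_d(n,R,\tau)$ in the same way. The closed $\tau/2$-neighborhoods of the particles are then disjoint, so we call $\tau$ the \strong{thickness}. When $d=2$, a quarter turn of each $u$ identifies the two spaces.

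Forgetting the centers gives the \strong{orientation map} $\pi$ from either space to $(S^{d-1})^n$. The particles \strong{spin independently} if $\pi$ has a continuous section. We ask how many particles can do so. Write $\omega$ for a generator of the top integral cohomology of $(S^{d-1})^n$. A section can exist only if $\pi^*\omega\ne0$, so we also ask when $\pi^*\omega$ vanishes.

The topology of configuration spaces of hard particles has been studied mostly for round particles, for example in \cite{CGKM,BBK}, with motivation from statistical mechanics \cite{Diaconis}. Elongated particles add an orientational degree of freedom. Onsager \cite{Onsager} predicted that they begin to align when the number density is comparable to the reciprocal of the average excluded volume of a pair. This \strong{Onsager density} has order $\tau^{-(d-2)}$ for rods and order $1$ for plates. Close packing occurs at the higher densities $\tau^{-(d-1)}$ and $\tau^{-1}$, respectively. It is natural to ask where the topological loss of rotational freedom lies relative to these two scales.

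The notion of spinning independently is due to Alpert \cite{Alpert}, who posed the problem for segments of zero thickness in a disk, gave partial results, and studied the related problem of when cohomology classes vanish. Giving each particle a private ball shows that a density of order $1$ is always possible. In the other direction, Alt, Cabello, Cheong, Park, and Seiferth \cite{ACCPS} showed that for $d\ge3$, a set of $n$ plates with prescribed orientations may need a container of volume of order $n^{(d-2)/(d-1)}$. This bounds the number of spinning plates by $O(R^{d(d-1)/(d-2)})$. For a fixed positive thickness and a large container, however, it says less than the volume bound, and we know of no earlier estimate in that setting which improves on the two trivial ones.

In this paper we solve the planar problem, up to constant factors, for every thickness and every container radius. In higher dimensions we prove upper bounds far below close packing, but we do not have matching constructions.

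\subsection{Main results}
Throughout, $c$ and $C$ denote positive constants which depend only on $d$, and $\tau^{-1/2}=\infty$ when $\tau=0$.

\begin{thmA}\label{thm:plane}
Let $R\ge1$ and $0\le \tau\le1$, and put $N=R^2\min(R,\tau^{-1/2})$.
\begin{enumerate}[(a)]
\item If $n\le cN$, then the orientation map of $\rods_2(n,R,\tau)$ has a continuous section.
\item If $n>CN$, then $\pi^*\omega=0$ in $H^n(\rods_2(n,R,\tau))$, and there is no continuous section.
\end{enumerate}
\end{thmA}

Thus, once $R\ge\tau^{-1/2}$, the critical number density has order $\tau^{-1/2}$. For rods of length $L$ and width $W$ this reads
\[
L^{-3/2}W^{-1/2}=\sqrt{L^{-2}\cdot (LW)^{-1}},
\]
the geometric mean of the Onsager density and the close packing density. In smaller containers the thickness does not affect the order of the threshold. In Alpert's normalization, the endpoint $\tau=0$ says that the critical length for $n$ segments in the unit disk has order $n^{-1/3}$.

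Part (b) is the case $d=2$ of a theorem about plates.

\begin{thmA}\label{thm:plates}
Let $d\ge2$, $R\ge1$, and $0\le\tau\le1$. If
\[
n>CR^d\min(R,\tau^{-1/2}),
\]
then $\pi^*\omega=0$ in the cohomology of $\plates_d(n,R,\tau)$.
\end{thmA}

So plates of positive thickness which spin independently fill a fraction $O(\tau^{1/2})$ of the container. For $\tau=0$ the exponent $d+1$ is smaller than the exponent $d+1+\frac{2}{d-2}$ obtained from \cite{ACCPS}; in $\R^3$ the bound drops from $R^6$ to $R^4$.

Rods in dimension at least $3$ do not separate space even locally, and they need a different argument.

\begin{thmA}\label{thm:rods}
Let $d\ge3$, $R\ge1$, and $0<\tau\le1$. If
\[
n>CR^d\,\tau^{\lfloor d/3\rfloor-(d-1)},
\]
then $\pi^*\omega=0$ in the cohomology of $\rods_d(n,R,\tau)$.
\end{thmA}

Theorems \ref{thm:plane} and \ref{thm:rods} show that the plane is exceptional. Planar rods can spin independently at an arbitrarily large multiple of the Onsager density, provided they are thin enough. In dimensions $3$, $4$, and $5$ they cannot exceed a bounded multiple of it, and in dimensions $6$ and higher they cannot reach any fixed fraction of it as $\tau\to0$.

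\subsection{Proof ideas}
To build a section, we start with a disk of radius $r$ and insert the rods one at a time. Each rod is placed along a shallow chord in the prescribed direction, and the cap beyond that chord is then discarded. A cap of small depth $\eta$ costs an area of about $\eta$, but it also shortens the perimeter by about $\eta^2$. The initial perimeter is only $2\pi r$, so about $r^3$ cuts are needed to use up the area. The thickness costs an additional area of about $r\tau$ per cut, which is affordable when $r\le\tau^{-1/2}$. A larger container is divided into disks of this radius. The accounting is a geometric counterpart of the mass movement argument used by Paterson, Peres, Thorup, Winkler, and Zwick \cite{PPTWZ} to bound the overhang of a stack of blocks.

For the obstructions, we give a continuous rule which looks at a configuration and prescribes an orientation for each particle. If no configuration obeys its own prescription, then $\pi^*\omega=0$. For plates, the rule divides the horizontal directions into narrow boxes of length about $\ell$. Over one box, nearly horizontal plates are partially ordered by lying above one another. We prescribe a slope which oscillates as a function of the rank of a plate in this order. A configuration which obeys this rule has gaps of size at least about $1/\ell$ between most neighboring plates, and therefore has density $O(\ell)$. The rule gives no information near the ends of the boxes, where the thickness limits the contribution to the density to $O(1/\ell\tau)$. The two terms balance at $\ell=\tau^{-1/2}$, the same length that appears in the construction.

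For rods, the rule aims each rod at a fixed locally finite family of affine subspaces. Only a limited number of thick rods can pass through each of these.

\subsection{Additional results}

\subsubsection*{Packing without continuity}
For fixed $\tau>0$ and large $R$, the orientation map remains surjective up to a constant fraction of the close packing density (Proposition \ref{prop:static}). In the range between this density and the thresholds above, every choice of orientations can be realized, but not continuously.

\subsubsection*{Classes of lower degree}
In the plane, up to a constant fraction of close packing, the map $\pi^*$ on $H^j((S^1)^n)$ is injective for $j\le cN$ and zero for $j>CN$ (Theorem \ref{thm:degrees}).

\subsection*{Structure of the paper}
Section \ref{sec:setup} contains a packing lemma and the criterion for the vanishing of $\pi^*\omega$. Section \ref{sec:construction} proves Theorem \ref{thm:plane}(a). Section \ref{sec:plates} proves Theorem \ref{thm:plates}, and with it Theorem \ref{thm:plane}(b). Section \ref{sec:rods} proves Theorem \ref{thm:rods}. These three sections can be read in any order. The additional results are in Section \ref{sec:more}, and Section \ref{sec:open} collects some questions.

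\section{Geometric and topological setup}\label{sec:setup}

\subsection{Dividing the container}
Since $\tau\le1$, particles confined to regions more than distance $1$ apart do not interact.

\begin{lem}\label{lem:pack}
If $1\le r\le R$, then $B_R\subset\R^d$ contains at least $(R/4r)^d$ closed balls of radius $r$ whose pairwise distances are greater than $1$.
\end{lem}

\begin{proof}
Take as centers a maximal subset of $B_{R-r}$ with pairwise distances greater than $3r$. By maximality, the balls of radius $4r$ about these points cover $B_R$. Now compare volumes.
\end{proof}

\subsection{A vanishing criterion}
Put $D=d-1$ and $Q=[-1/D,1/D]^D$, so that $\abs{v}\le1$ for $v\in Q$. We identify $Q$ with a subset of $S^{d-1}$ by the chart
\[
v\mapsto \frac{(-v,1)}{\sqrt{1+\abs v^2}}\quad\text{for plates},\qquad
v\mapsto \frac{(v,1)}{\sqrt{1+\abs v^2}}\quad\text{for rods},
\]
and call $v$ the \strong{slope} of the particle. Let $X$ be either configuration space, and let $X_Q=\pi^{-1}(Q^n)$. A \strong{rule} is a continuous map $F\colon X_Q\to\inte Q^n$. A configuration $\xi\in X_Q$ \strong{obeys} the rule if $\pi(\xi)=F(\xi)$.

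\begin{lem}\label{lem:rule}
If there is a rule which no configuration obeys, then $\pi^*\omega=0$.
\end{lem}

\begin{proof}
For $\xi\in X_Q$, let $G(\xi)$ be the point at which the ray from $F(\xi)$ through $\pi(\xi)$ meets the boundary of the cube $Q^n$. The map $G$ is continuous, and $G(\xi)=\pi(\xi)$ whenever $\pi(\xi)\in\partial (Q^n)$. Hence the straight-line homotopy from $\pi$ to $G$ on $X_Q$ extends to $X$ by the stationary homotopy. It follows that $\pi$ is homotopic to a map which misses a point of $(S^{d-1})^n$. The class $\omega$ vanishes on the complement of a point.
\end{proof}

We write $v_{i,k}$ for the $k$th coordinate of the slope of particle $i$, and $F_{i,k}$ for the corresponding coordinate of a rule.

\section{Spinning rods in the plane}\label{sec:construction}

In this section the orientation of a planar rod is recorded by its unit normal $u$. We write $u^\perp$ for the rotation of $u$ by a quarter turn.

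\subsection{A single cut}
Fix $r\ge26$, and put $\delta=4/r^2$. Let $\mathcal K$ be the set of compact convex subsets of $B_r$ with area at least $2r^2$, with the Hausdorff metric. We use two standard facts about compact convex sets \cite{Schneider}. The perimeter is monotone under inclusion. The intersection of two such sets depends continuously on them at any pair for which one meets the interior of the other.

\begin{lem}\label{lem:cut}
To each $K\in\mathcal K$ and $u\in S^1$ one can assign a rod $S\subset K$ with normal $u$, a compact convex set $K'\subset K$, and a number $\eta\ge0$, such that:
\begin{enumerate}[(i)]
\item $S$ and $K'$ depend continuously on $(K,u)$;
\item $\dist(S,K')\ge\delta$;
\item $\area K-\area K'\le 2\eta+4r\delta$;
\item $\per K-\per K'\ge 2\sqrt{1+\eta^2}-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $[m,M]$ be the range of $x\cdot u$ on $K$, and let $L(t)$ be the length of the chord $K\cap\{x\cdot u=t\}$. The function $L$ is continuous and concave on $[m,M]$, and both $L$ and $M-m$ are at most $2r$. If the interval $\{L>2\}$ has length $\lambda$, then
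\[
2r^2\le\area K\le 2r\lambda+4r,
\]
so $\lambda\ge r-2>2\delta$. Let $b$ be the largest $t\in[m,M]$ with $L(t)\ge2$. Then $m<b-2\delta$, and $L\ge2$ on $[b-2\delta,b]$.

Let $S$ be the rod with normal $u$ centered at the midpoint of the chord at level $b-\delta$, and set
\[
K'=K\cap\{x\cdot u\le b-2\delta\},\qquad \eta=M-b.
\]
Then $S\subset K$ and (ii) holds.

For (i), observe that $b$ is the maximum of $x\cdot u$ on $K\cap(K+2u^\perp)$. The interiors of these two sets meet, because $L>2$ on an interval of positive length. So $b$ is continuous in $(K,u)$. The lines at levels $b-\delta$ and $b-2\delta$ meet the interior of $K$, so the chord defining $S$ and the set $K'$ are continuous as well.

The part of $K$ above level $b$ has area at most $2\eta$, since its chords have length less than $2$. The part between levels $b-2\delta$ and $b$ has area at most $4r\delta$. This gives (iii).

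Finally, (iv) follows from monotonicity if $\eta=0$. If $\eta>0$, then $L(b)=2$. The arc of $\partial K$ above level $b$ joins the two ends of this chord and reaches height $\eta$ above it, so its length is at least $2\sqrt{1+\eta^2}$. Cutting at level $b$ replaces this arc by the chord, and cutting further does not increase the perimeter.
\end{proof}

\subsection{Iterating the cut}

\begin{prop}\label{prop:block}
If $r\ge26$, $\tau<4/r^2$, and $n\le r^3/100$, then the orientation map of $\rods_2(n,r,\tau)$ has a continuous section.
\end{prop}

\begin{proof}
Given $u_1,\ldots,u_n$, start with $K_0=B_r$. Provided that $K_{j-1}\in\mathcal K$, apply Lemma \ref{lem:cut} to $(K_{j-1},u_j)$ to obtain $S_j$, $K_j$, and $\eta_j$. We show by induction that $K_j\in\mathcal K$ for all $j\le n$.

Put $H=\eta_1+\cdots+\eta_j$. The triangle inequality for the vectors $(1,\eta_i)$, followed by (iv) and the equation $\per K_0=2\pi r$, gives
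\[
\sqrt{j^2+H^2}\le\sum_{i=1}^j\sqrt{1+\eta_i^2}\le j+\pi r .
\]
Hence $H\le\sqrt{2\pi rj}+\pi r$. By (iii),
\[
\area K_0-\area K_j\le 2\sqrt{2\pi rj}+2\pi r+\frac{16j}{r}
\le(0.51+0.25+0.16)\,r^2<r^2 .
\]
So $\area K_j>2r^2$, which completes the induction.

By (i), the rods $S_1,\ldots,S_n$ depend continuously on $(u_1,\ldots,u_n)$. If $i<j$, then $S_j\subset K_i$, so $\dist(S_i,S_j)\ge\delta>\tau$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(a)]
Let $r=\min(R,\tau^{-1/2})$, so that $N=R^2r$ and $\tau\le r^{-2}$. If $r\ge26$, apply Proposition \ref{prop:block} in each of the disks from Lemma \ref{lem:pack}. This spins at least
\[
\left(\frac{R}{4r}\right)^2\left\lfloor\frac{r^3}{100}\right\rfloor\ge\frac{N}{3200}
\]
rods independently. If $r<26$, use Lemma \ref{lem:pack} with disks of radius $1$, and center one rod in each. This spins at least $R^2/16\ge N/3200$ rods. In either case we can use fewer rods, so the theorem holds with $c=1/3200$.
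\end{proof}

\section{The obstruction for plates}\label{sec:plates}

Write points of $\R^d$ as $(x,z)$, with horizontal position $x\in\R^D$ and height $z$. Consider a configuration in $X_Q$ in which plate $i$ has center $(x_i,h_i)$ and slope $v_i$. This plate is the graph of
\[
f_i(x)=h_i+v_i\cdot(x-x_i)
\]
over a set which contains the ball of radius $1/\sqrt2$ about $x_i$, since $\abs{v_i}\le1$.

\subsection{Gaps and order}
We need two elementary facts. The first is that a difference in slope forces a gap. Estimates of this type underlie the packing bounds in \cite{ACCPS} and \cite{AABK}.

\begin{lem}\label{lem:gap}
If $i\neq j$ and both $x_i$ and $x_j$ are within distance $1/4$ of a point $p$, then
\[
\abs{f_i(p)-f_j(p)}>\tfrac14\abs{v_i-v_j}.
\]
\end{lem}

\begin{proof}
Both plates lie over the whole closed ball of radius $1/4$ about $p$. They are disjoint, so the affine function $f_i-f_j$ has no zero in that ball.
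\end{proof}

The second is the familiar fact that disjoint segments in a plane cannot lie above one another cyclically; see \cite{GY}.

\begin{lem}\label{lem:acyclic}
Let $g_i\colon I_i\to\R$ be finitely many continuous functions on bounded open intervals, with pairwise disjoint graphs. Write $i\prec j$ if $I_i\cap I_j\ne\emptyset$ and $g_i<g_j$ on $I_i\cap I_j$. Then the relation $\prec$ has no cycles.
\end{lem}

\begin{proof}
There are no cycles of length $1$ or $2$. In a shortest cycle, choose a member $j$ whose interval has the leftmost right endpoint, and let $i\prec j\prec k$ be its neighbors. Both $I_i$ and $I_k$ meet $I_j$ and extend at least as far to the right. So the three intervals have a common point, at which $g_i<g_j<g_k$. Since $g_i-g_k$ has no zero on the interval $I_i\cap I_k$, we get $i\prec k$, and hence a shorter cycle.
\end{proof}

\subsection{Boxes}
Fix a length $\ell$ with $1\le\ell\le R+1$, and put $\sigma=1/(4D)$. Write $x=(s,y)$ with $s\in\R$ and $y\in\R^{D-1}$. We use $D$ staggered grids, a standard device in dimension theory (compare \cite{Ostrand}), one for each coordinate of the slope.

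The \strong{end walls} are the hyperplanes in $\R^D$ on which $s$ is an odd multiple of $\ell$. For $k=1,\ldots,D$, the \strong{side walls of color $k$} are the hyperplanes on which some coordinate of $y$ takes a value in $\sigma(\Z+k/D)$. A \strong{box of color $k$} is a component of the complement of the end walls and the side walls of color $k$. Define
\[
\varphi_k(x)=\min\Bigl\{1,\ \dist(x,\text{end walls}),\ \frac{2D}{\sigma}\dist(x,\text{side walls of color }k)\Bigr\}.
\]
When $D=1$ there are no side walls, and the last term is omitted. For a box $A$ of color $k$, let $\varphi_A$ be the continuous function which equals $\varphi_k$ on $A$ and $0$ elsewhere.

\begin{lem}\label{lem:cover}
If $x$ has distance at least $1$ from the end walls, then $\varphi_A(x)=1$ for some box $A$.
\end{lem}

\begin{proof}
Parallel side walls of different colors are at least $\sigma/D$ apart. So each of the $D-1$ coordinates of $y$ is at distance less than $\sigma/2D$ from the walls of at most one color. At least one of the $D$ colors is left over.
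\end{proof}

\subsection{A continuous rank}
Fix a box $A$, and let $y_A$ be the $y$-coordinate of its center. If $x_i=(s_i,y_i)\in A$, then $\abs{y_i-y_A}\le1/8$. Hence plate $i$ contains the graph of
\[
g_i(s)=f_i(s,y_A),\qquad s\in I_i=(s_i-\tfrac12,s_i+\tfrac12),
\]
in the vertical plane $y=y_A$. These graphs are disjoint, so Lemma \ref{lem:acyclic} gives an acyclic relation $\prec$ on the plates with $x_i\in A$. Let $n_A$ be the number of these plates.

The length of the longest chain below a plate is not continuous in the configuration, because a link of the chain can break. We repair this by heavily penalizing links which are close to breaking.

\begin{lem}\label{lem:rank}
There are continuous functions $\rho^A_1,\ldots,\rho^A_n\colon X_Q\to\R$ such that:
\begin{enumerate}[(i)]
\item $0\le\rho^A_j\le n_A$ for every $j$;
\item if $\varphi_A(x_i)=\varphi_A(x_j)=1$, $\abs{s_i-s_j}\le1/2$, and $i\prec j$, then $\rho^A_j\ge\rho^A_i+1$.
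\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi(t)=\min(1,\max(0,2-2\abs t))$. For $i\ne j$, put
\[
w_{ij}=\begin{cases}\varphi_A(x_i)\,\varphi_A(x_j)\,\chi(s_i-s_j)&\text{if }x_i,x_j\in A\text{ and }i\prec j,\\ 0&\text{otherwise.}\end{cases}
\]
On the open set where the product in the first line is positive, the truth of $i\prec j$ is determined by the sign of $g_j-g_i$ at $(s_i+s_j)/2$. This quantity is continuous and nonzero there, so its sign is locally constant. It follows that $w_{ij}$ is continuous on $X_Q$.

Give the pair $(i,j)$ the weight $(n+1)w_{ij}-n$, which lies in $[-n,1]$. Let $\rho^A_j$ be the maximum, over all sequences of distinct indices $i_0,\ldots,i_t=j$ with $t\ge0$, of the sum of the weights of the consecutive pairs. This is a maximum of finitely many continuous functions. The sequence with $t=0$ shows that $\rho^A_j\ge0$.

A sequence has fewer than $n$ consecutive pairs. So if $w$ vanishes on one of them, then the sum is negative. Therefore a maximizing sequence with $t\ge1$ is a chain $i_0\prec\cdots\prec i_t$ of plates centered over $A$, which proves (i).

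In the situation of (ii), the pair $(i,j)$ has weight $1$. A maximizing sequence for $i$ cannot contain $j$, since $\prec$ is acyclic. Appending $j$ to it proves (ii).
\end{proof}

\subsection{The rule}
Let $T(t)=\dist(t,2\Z)$. This function takes values in $[0,1]$ and is an isometry on each interval between consecutive integers. Put $\Lambda=18D\ell$, and define
\begin{equation}\label{eq:rule}
F_{i,k}=\frac1{2D}\sum_{A\text{ of color }k}\varphi_A(x_i)\,T\!\left(\rho^A_i/\Lambda\right).
\end{equation}
Only finitely many boxes meet the projection of $B_R$, and at most one term of the sum is nonzero at any configuration. So $F_{i,k}$ is continuous with values in $[0,1/2D]$, and $F$ is a rule.

\begin{prop}\label{prop:count}
Suppose that a configuration obeys \eqref{eq:rule}, and let $n_0$ be the number of its plates for which $x_i$ is at distance less than $1$ from an end wall. Then
\[
n\le 2n_0+CR^d\ell .
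\]
\end{prop}

\begin{proof}
Since $\ell\le 2R$, at most $CR^D/\ell$ boxes meet the projection of $B_R$. Cut each of them in the $s$-direction into $\lceil8\ell\rceil\le9\ell$ equal pieces, which we call \strong{cells}. There are at most $CR^D$ cells. Each has length at most $1/4$ in the $s$-direction and lies within distance $1/4$ of its center.

By Lemma \ref{lem:cover}, for each of the other $n-n_0$ plates we can choose a box $A$ with $\varphi_A(x_i)=1$. Assign the plate to a cell of that box which contains $x_i$.

Fix a cell with center $p$, in a box $A$ of color $k$. List the plates assigned to it in increasing order of $f_i(p)$. If $j$ immediately follows $i$ in the list, then $i\prec j$, and Lemma \ref{lem:rank}(ii) gives $\rho^A_j\ge\rho^A_i+1$. So the integer $\lfloor\rho_i^A/\Lambda\rfloor$ is nondecreasing along the list. By Lemma \ref{lem:rank}(i), it changes at most $n_A/\Lambda$ times.

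Consider a consecutive pair $i,j$ at which it does not change. Since the configuration obeys the rule,
\[
\abs{v_{j,k}-v_{i,k}}=\frac{\rho^A_j-\rho^A_i}{2D\Lambda}\ge\frac1{2D\Lambda}.
\]
By Lemma \ref{lem:gap}, $f_j(p)-f_i(p)>1/(8D\Lambda)$. All the heights $f_i(p)$ lie in $[-R,R]$, so there are at most $16D\Lambda R$ such pairs. The cell is therefore assigned at most
\[
1+16D\Lambda R+\frac{n_A}{\Lambda}
\]
plates.

Each point of $\R^D$ lies in at most one box of each color, so $\sum_An_A\le Dn$. Summing over all cells, we obtain
\[
n-n_0\le CR^D(1+16D\Lambda R)+\frac{9\ell}{\Lambda}\sum_An_A\le CR^d\ell+\frac n2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:plates} and \ref{thm:plane}(b)]
By Lemma \ref{lem:rule}, it suffices to choose $\ell$ so that any configuration obeying \eqref{eq:rule} has $n\le CR^d\min(R,\tau^{-1/2})$.

If $\tau^{-1/2}\ge R$, take $\ell=R+1$. Then $n_0=0$, and Proposition \ref{prop:count} gives $n\le CR^{d+1}$.

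Otherwise take $\ell=\tau^{-1/2}$, which lies in $[1,R)$. The $\tau/2$-neighborhoods of the plates are disjoint subsets of $B_{R+1}$, each of volume at least $c\tau$. Those counted by $n_0$ project to within distance $5/2$ of an end wall. At most $3R/\ell$ end walls are involved, and the part of $B_{R+1}$ which projects this close to any one of them has volume at most $CR^{d-1}$. Hence
\[
n_0\le \frac{CR^d}{\ell\tau}=CR^d\tau^{-1/2}.
\]
Proposition \ref{prop:count} now gives $n\le CR^d\tau^{-1/2}$.
\end{proof}

\section{The obstruction for rods}\label{sec:rods}

We keep the coordinates $(x,z)$. A rod with center $(x_i,h_i)$ and slope $v_i\in Q$ is nearly vertical. Its horizontal position at height $z$ is
\[
x_i(z)=x_i+(z-h_i)v_i,
\]
and the point $(x_i(z),z)$ belongs to the rod whenever $\abs{z-h_i}\le1/\sqrt2$. Write $x_{i,k}(z)$ for the $k$th coordinate of $x_i(z)$.

For $k=1,\ldots,D$, define a reference height and a cutoff function by
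\[
z_k(h)=\tfrac14\left\lfloor 4h-\tfrac kD\right\rfloor,\qquad
\psi_k(h)=\min\bigl\{1,\ 2D\dist(4h-\tfrac kD,\Z)\bigr\}.
\]
Put $\varepsilon=1/(8D)$, and define
\begin{equation}\label{eq:focus}
F_{i,k}=8\,\psi_k(h_i)\,\dist\bigl(x_{i,k}(z_k(h_i)),\ \varepsilon\Z\bigr).
\end{equation}
The last factor is bounded, and it is continuous except where $z_k(h_i)$ jumps. At those points $\psi_k(h_i)=0$. So $F_{i,k}$ is continuous with values in $[0,1/2D]$, and $F$ is a rule.

\begin{lem}\label{lem:focus}
In a configuration which obeys \eqref{eq:focus}, every rod contains a point $(x,z)$ such that $z\in\frac18\Z$ and at least $\lfloor d/3\rfloor$ coordinates of $x$ lie in $\varepsilon\Z$.
\end{lem}

\begin{proof}
Fix a rod $i$. The numbers $4h_i-k/D$ are spaced $1/D$ apart modulo $1$, so $\psi_k(h_i)=1$ for at least $D-1$ values of $k$. For such a $k$, put $a=x_{i,k}(z_k(h_i))$. The rule says that $v_{i,k}=8\dist(a,\varepsilon\Z)$, and so
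\[
x_{i,k}\bigl(z_k(h_i)\pm\tfrac18\bigr)=a\pm\dist(a,\varepsilon\Z).
\]
For one choice of sign this lies in $\varepsilon\Z$.

Let $z_*=\frac14\lfloor4h_i\rfloor$. Each $z_k(h_i)$ is either $z_*$ or $z_*-\frac14$. So all the heights $z_k(h_i)\pm\frac18$ are among the three numbers
\[
z_*-\tfrac38,\qquad z_*-\tfrac18,\qquad z_*+\tfrac18 .
\]
These lie in $\frac18\Z$ and are within $5/8<1/\sqrt2$ of $h_i$. One of them works for at least $\lceil(D-1)/3\rceil=\lfloor d/3\rfloor$ values of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rods}]
Put $q=\lfloor d/3\rfloor$. Consider the affine subspaces obtained by fixing $z$ in $\frac18\Z$ and fixing some $q$ coordinates of $x$ in $\varepsilon\Z$. They have dimension $d-1-q$, and at most $CR^{q+1}$ of them meet $B_R$. The part of any one of them inside $B_R$ contains at most $C(R/\tau)^{d-1-q}$ points with pairwise distances greater than $\tau$. By Lemma \ref{lem:focus}, a configuration which obeys the rule therefore has
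\[
n\le CR^d\tau^{q-(d-1)}.
\]
The theorem follows from Lemma \ref{lem:rule}.
\end{proof}

\section{Surjectivity and classes of lower degree}\label{sec:more}

\subsection{Packing without continuity}
Let $e$ be the codimension of a particle: $e=1$ for plates and $e=d-1$ for rods. By comparing volumes, the configuration space is empty when $\tau>0$ and $n>CR^d\tau^{-e}$.

\begin{prop}\label{prop:static}
Fix $0<\tau\le1$. If $R$ is large enough in terms of $d$ and $\tau$, and $n\le cR^d\tau^{-e}$, then the orientation map is surjective.
\end{prop}

\begin{proof}
For $u\in S^{d-1}$, let $E(u)$ be the $e$-dimensional linear subspace orthogonal to a particle with orientation $u$. A maximal subset of the unit ball of $E(u)$ with pairwise distances greater than $3\tau$ has at least $(3\tau)^{-e}$ points. Center a particle at each of these points, with any orientation within distance $\tau$ of $u$. The orthogonal projection of such a particle to $E(u)$ lies within distance $\tau$ of its center, so the particles have pairwise distances greater than $\tau$. We call this a \strong{bundle}. It lies in a ball of radius $2$.

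Choose $M=M(d,\tau)$ points of $S^{d-1}$ such that every orientation is within distance $\tau$ of one of them. Any $n$ particles with prescribed orientations can then be sorted into at most $n(3\tau)^e+M$ bundles. By Lemma \ref{lem:pack}, there is room for $(R/8)^d$ bundles.
\end{proof}

\subsection{Classes of lower degree}

\begin{thm}\label{thm:degrees}
Let $R\ge6$, $0\le\tau\le1$, and $n\tau\le cR^2$, and put $N=R^2\min(R,\tau^{-1/2})$. Then
\[
\pi^*\colon H^j((S^1)^n)\to H^j(\rods_2(n,R,\tau))
\]
is injective for $j\le cN$ and zero for $j>CN$.
\end{thm}

\begin{proof}
The group $H^j((S^1)^n)$ has a basis indexed by the $j$-element sets $J$ of rods. The image under $\pi^*$ of the basis element for $J$ is the pullback of $\pi^*\omega\in H^j(\rods_2(j,R,\tau))$ along the map which forgets the rods outside $J$. For $j>CN$ it vanishes by Theorem \ref{thm:plane}(b).

Now suppose $j\le cN$, and choose two disks of radius $R/3$ in $B_R$ at distance greater than $1$. If $c$ is small enough, the rods in $J$ can spin independently in the first disk, by Theorem \ref{thm:plane}(a). The remaining rods can be kept horizontal and stationary in the second disk. This is clear if $\tau=0$, and if $\tau>0$ that disk has room for at least $(R/24)^2$ bundles of at least $1/(3\tau)$ horizontal rods each. Thus the inclusion of every coordinate $j$-torus in $(S^1)^n$ lifts through $\pi$. A class in $H^j((S^1)^n)$ which vanishes on all these tori is zero, so $\pi^*$ is injective.
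\end{proof}

\section{Open questions and further directions}\label{sec:open}

\begin{enumerate}
\item For $d\ge3$, the only lower bound we have on the density of independently spinning plates or rods is the constant given by Lemma \ref{lem:pack}. Is the critical density unbounded as $\tau\to0$? The method of Section \ref{sec:construction} does not extend directly. The shallowest section of a convex body which contains a plate can be very long and narrow, and then the cut wastes too much volume.
\item Is the Onsager density the true threshold for rods in $\R^3$? Theorem \ref{thm:rods} gives no information when $\tau=0$. We do not know whether arbitrarily many rods of zero thickness can spin independently in a fixed ball in $\R^3$.
\item In the plane, is the critical density in a large container asymptotic to a constant times $\tau^{-1/2}$ as $\tau\to0$? If so, is the constant the same for the existence of a section as for the nonvanishing of $\pi^*\omega$?
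\end{enumerate}

\end{document}
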